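\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{conj}[thrm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thrm]{Definition}

\def\Aut{{\rm Aut}}
\def\Sym{{\rm Sym}}
\def\rk{{\rm rk}}
\def\SL{{\rm SL}}
\def\Z{{\mathbb Z}}
\def\cP{{\mathcal P}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}

\title{Asymptotic Automorphism Groups of\\ Cayley Digraphs and Graphs with Extra Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almost every Cayley digraph of a large finite group $R$ has automorphism group $R$. Dobson conjectured that almost all of the remaining ones are normal. We determine the automorphism group of almost every one of the remaining digraphs whenever $R$ has even order, has an automorphism of order two, or is nilpotent. It is either an extension of $R$ by an automorphism of prime order or a generalized wreath product. This gives an asymptotic formula for the number of these digraphs, and a necessary and sufficient condition for the conjecture to hold. The conjecture is true for simple and symmetric groups, for graphs as well as digraphs. It fails for $\SL_2(q)$ with $q$ prime, where almost none of the digraphs in question is normal. We also find exactly the orders for which it holds for circulant digraphs. Finally, we describe almost all non-normal Cayley graphs and digraphs of a class of groups that includes the nonabelian simple groups.
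\end{abstract}

\section{Introduction}

A Cayley digraph of a finite group $R$ always admits $R$ as a group of automorphisms, and it is now known that it rarely admits anything more. Babai and Godsil \cite{BG} conjectured that almost every Cayley digraph of $R$ is a DRR, that is, has automorphism group exactly $R$. This was proved for abelian groups by Dobson, Spiga and Verret \cite{DSV}, and in general by Morris and Spiga \cite{MS}. Xia and Zheng \cite{XZ} proved the corresponding conjecture for graphs. With it they obtained Xu's conjecture \cite{Xu} on the prevalence of \emph{normal} Cayley graphs, those for which $R$ is normal in the automorphism group. Most recently, Su and Xia \cite{SX} showed that almost all vertex-transitive (di)graphs are Cayley.

These theorems do not say what the exceptions look like. In 2010, Dobson \cite{Dob} conjectured that a Cayley (di)graph with more automorphisms than necessary is still almost always normal (Conjecture \ref{dobson}). Bhoumik, Dobson and Morris \cite{BDM} studied this for cyclic groups of order $n$. For digraphs, they proved it when $n$ is odd and $9\nmid n$, and disproved it when $n\equiv2\pmod4$ has a fixed number of distinct prime factors. They also obtained positive and negative results for graphs. To our knowledge the conjecture has not been decided for any family of nonabelian groups.

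In Section 3 we settle the conjecture for digraphs over every group $R$ such that $|R|\,|\Aut(R)|$ is even, and over every nilpotent group. Our main result is that generalized wreath products are the only obstruction. For almost every Cayley digraph of $R$ that is not a DRR, the full automorphism group either contains $R$ as a normal subgroup of prime index, or is one of the groups $W(K,F)$ of Definition \ref{wdef} (Theorem \ref{main}). The same holds for graphs if $|R|\,|\Aut(R)|$ is even and $R$ has $o(|R|)$ conjugacy classes. We then count the digraphs of each kind, which decides the conjecture group by group (Theorem \ref{formula}). It holds for simple and symmetric groups (Corollary \ref{simple}) and fails completely for $\SL_2(q)$ with $q$ prime (Corollary \ref{sl}). For circulant digraphs we resolve all the orders left open in \cite{BDM} (Corollary \ref{circ}). If all groups of order $n$ are taken together, the conjecture holds for digraphs whenever $n\not\equiv2\pmod4$ (Corollary \ref{pool}).

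In Section 4 we turn to non-normal Cayley (di)graphs. For circulants, the type that dominates depends on the arithmetic of $n$ \cite{BDM}. We show that a single type dominates for centreless groups of even order with no proper subgroup of small index (Theorem \ref{nonnormal}).

Two cases are not covered by Theorem \ref{main}. For digraphs, these are the non-nilpotent groups for which both $|R|$ and $|\Aut(R)|$ are odd. For graphs, they are the groups failing one of the two hypotheses above, and these include the abelian groups.

Section 2 contains the tools. As in \cite{SX}, we count orbit partitions rather than permutation groups. There are so few partitions that a typical exception must have an automorphism group of nearly the largest possible rank. The main work is to classify such groups, and this does not use the classification of finite simple groups.

\section{Preliminaries and tools}

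Throughout, $R$ is a group of order $n\ge3$ with $k(R)$ conjugacy classes. Logarithms are to base $2$, and
$$\Delta=\sqrt n\log^3n.$$
Asymptotic statements, including ``almost all'', refer to an arbitrary sequence of groups from the class under discussion with $n\to\infty$. A group of order $j$ has at most $j^{\log j}$ subgroups and at most $j^{\log j}$ automorphisms.

\begin{defin}
For $S\subseteq R\setminus\{1\}$, the \emph{Cayley digraph} $\Gamma(R,S)$ has vertex set $R$, and $(x,y)$ is an arc when $yx^{-1}\in S$. It is a \emph{Cayley graph} if $S=S^{-1}$. Cayley (di)graphs are counted by their connection sets $S$. We identify $R$ with its group of right translations.
\end{defin}

\begin{defin}
An \emph{overgroup} of $R$ is a group $G$ with $R<G\le\Sym(R)$, the first inclusion being proper. We write $H$ for the stabilizer of $1$ in $G$. The orbits of $H$ are the \emph{suborbits} of $G$, and their number is the \emph{rank} $\rk(G)$. We put $r(G)=\rk(G)/n$, and let $\rho=\rho(R)$ be the largest rank of an overgroup of $R$.
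\end{defin}

We have $G=HR$, and $R$ is normal in $G$ exactly when $H\le\Aut(R)$. For $g\in G$ and $x\in R$, the permutation $x\,g\,(x^g)^{-1}$ lies in $H$, and it is uniformly distributed in $H$ if $g$ is uniformly distributed in $G$. Applying it to $yx^{-1}$ gives
\begin{equation}\label{pairs}
y^g(x^g)^{-1}\in(yx^{-1})^H\qquad\text{for all }x,y\in R.
\end{equation}
Thus $G\le\Aut(\Gamma(R,S))$ if and only if $S$ is a union of suborbits. The permutations $g$ of $R$ that satisfy (\ref{pairs}) form the \emph{$2$-closure} of $G$, which has the same suborbits as $G$. A group equal to its $2$-closure is \emph{$2$-closed}. Automorphism groups of digraphs are $2$-closed, and a $2$-closed overgroup is determined by its suborbits.

If $\alpha\in\Aut(R)$ has prime order $\ell$ and its fixed subgroup has index $m$, then
$$r(R\rtimes\la\alpha\ra)=\frac1m+\frac1\ell-\frac1{m\ell}.$$
The other overgroups that we need are the following.

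\begin{defin}\label{wdef}
A \emph{pair} $(K,F)$ consists of subgroups $1<K\le F<R$ with $K\trianglelefteq R$. Let $W(K,F)$ be generated by $R$ and the permutations that multiply one coset $Fy$ on the right by an element of $K$ and fix all other points. Let $\cP(K,F)$ be the partition of $R$ into the single elements of $F$ and the cosets of $K$ outside $F$. The pair is \emph{basic} if $K$ is a minimal normal subgroup and $F$ is a maximal subgroup. It is \emph{dihedral} if $|R:F|=2$ and every element outside $F$ inverts every element of $K$.
\end{defin}

The digraphs admitting $W(K,F)$ are those for which $S\setminus F$ is a union of cosets of $K$. For abelian $R$ these are the generalized wreath digraphs of \cite{BDM,DSV}.

\begin{lem}\label{wreath}
The overgroup $W(K,F)$ is $2$-closed, and its suborbits form $\cP(K,F)$. With $m=|R:F|$,
$$r(W(K,F))=\frac1m+\frac1{|K|}-\frac1{m|K|}.$$
It normalizes $R$ if and only if $(K,F)$ is dihedral.
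\end{lem}

\begin{proof}
The permutations that multiply each coset $Fy$ on the right by its own element of $K$ form a group $B\cong K^m$. It is normalized by $R$ and contains $K$. Hence $W(K,F)=BR$, and $H$ consists of the elements of $B$ that are trivial on $F$. This gives the suborbits. An element of the $2$-closure that fixes $1$ fixes every coset of $K$, and by (\ref{pairs}) it commutes with left multiplication by $F$. It therefore lies in $B$.

If $m\ge3$, some nonidentity element of $H$ fixes more than half of $R$, and so is not in $\Aut(R)$. If $m=2$, the map that fixes $F$ pointwise and sends $x\notin F$ to $xk$ is an automorphism exactly when every element outside $F$ inverts $k$.
\end{proof}

We now bound the number of $2$-closed overgroups.

\begin{lem}\label{count}
The number of $2$-closed overgroups of $R$ is at most $2^{O(\sqrt n\log^{5/2}n)}$.
\end{lem}

\begin{proof}
Take $n$ large and put $s=\lceil\sqrt{n\log n}\,\rceil$. Let $Y_1$ be any set of $s$ elements of $R$, and let $Y_2$ consist of $s$ independent uniformly random elements. A given element lies outside $Y_1Y_2^{-1}$ with probability $(1-s/n)^s<1/n$. So there is a set $Y$ with $|Y|\le2s$ and $YY^{-1}=R$. Fix $Y$, and for each $x\in R$ fix $u_x,v_x\in Y$ with $x=v_xu_x^{-1}$.

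Let $G$ be an overgroup. For $g\in G$ put $x*g=v_x^g(u_x^g)^{-1}$. This depends only on $x$ and the restriction of $g$ to $Y$. For uniformly random $g$ it is uniformly distributed on $x^H$. Given $g_1,\dots,g_i\in G$, form the graph on $R$ that joins each $x$ to $x*g_1,\dots,x*g_i$. Every suborbit is a union of components. Let the number of components be $\rk(G)+e$.

Set aside a largest component in each suborbit. Each of the $e$ remaining components occupies at most half of its suborbit, so a random $g_{i+1}$ joins it to another component with probability at least $1/2$. For some $g_{i+1}$ this happens to at least $e/2$ of them, and then the number of components falls by at least $e/4$. Hence after $O(\log n)$ steps the components are the suborbits. The suborbits are thus determined by $O(\log n)$ maps from $Y$ to $R$, and there are $n^{O(s\log n)}$ choices for these.
\end{proof}

\begin{cor}\label{window}
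An overgroup of rank $s$ preserves exactly $2^{s-1}$ Cayley digraphs and at least $2^{s/2-1}$ Cayley graphs. For large $n$ and any $s$, the number of Cayley digraphs whose automorphism group is an overgroup of rank at most $s$ is at most $2^{s+\Delta/2}$. The number of such Cayley graphs is at most $2^{(s+\sqrt{nk(R)}+\Delta)/2}$.
\end{cor}

\begin{proof}
An overgroup $G$ with $\sigma$ inverse-closed suborbits preserves $2^{\rk(G)-1}$ digraphs and $2^{(\rk(G)+\sigma)/2-1}$ graphs. By Lemma \ref{count}, it remains to bound $\sigma$. If $\pi$ is the permutation character, then $\sigma=|G|^{-1}\sum_g\pi(g^2)$. By the Frobenius--Schur theorem this is at most the number of irreducible constituents of $\pi$, counted with multiplicity. That number cannot decrease on restriction to $R$, so $\sigma\le\sum_{\psi\in{\rm Irr}(R)}\psi(1)\le\sqrt{nk(R)}$.
\end{proof}

We will use the following notation for an overgroup $G$. Let $F$ be the set of fixed points of $H$. By (\ref{pairs}), left multiplication by an element of $F$ commutes with $G$. Moreover $F=N_R(H)$ is a proper subgroup of $R$, and two points have the same stabilizer exactly when they lie in the same coset $Fy$. Put $m=|R:F|$, and let $H=H_1,\dots,H_m$ be the distinct point stabilizers. They are permuted transitively by $R$, and their intersection is trivial. Put
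$$d(i,j)=|H_i:H_i\cap H_j|.$$
Then $d$ is symmetric and $d(i,k)\le d(i,j)d(j,k)$. A point with stabilizer $H_j$ lies in a suborbit of length $d(1,j)$, so
\begin{equation}\label{rank}
r(G)=\frac1m\sum_{j=1}^m\frac1{d(1,j)}.
\end{equation}
Finally, put $M=\la H_1,\dots,H_m\ra$ and $K=M\cap R$. Any subgroup $Y$ with $H_i\le Y\le G$ equals $H_i(Y\cap R)$. In particular $1\ne K\trianglelefteq R$, we have $|K|=|M:H|$, and the orbits of $M$ are the cosets of $K$.

Let $\ell$ be a prime, and suppose that $\ell=2$ or that the $H_i$ normalize one another. Let $\Sigma_\ell$ be the graph on $\{1,\dots,m\}$ in which $ij$ is an edge when $d(i,j)=\ell$. The \emph{star} of an edge $ij$ is $\{k:H_k\ge H_i\cap H_j\}$. Its \emph{top} is $\{k:H_k\le H_iH_j\}$ if $H_iH_j$ is a group, and is empty otherwise. The next lemma imitates the usual description of cliques in a Grassmann graph.

\begin{lem}\label{cliques}
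Stars and tops are cliques of $\Sigma_\ell$. Two distinct stars, or two distinct tops, share at most one vertex. Every common neighbour of the ends of an edge lies in its star or its top. A vertex lying only in the star is not adjacent to a vertex lying only in the top.
\end{lem}

\begin{proof}
Put $D=H_i\cap H_j$ and $Y=H_iH_j$. Any two members of the star intersect in $D$. If $Y$ is a group, the members of the top are normal subgroups of index $\ell$ in $Y$, so any two have product $Y$. This proves the first two statements.

Let $k$ be a common neighbour outside the star. The three pairwise intersections of $H_i,H_j,H_k$ are then distinct, so each of the three groups is generated by its intersections with the other two. Thus $H_k\le\la H_i,H_j\ra$, and it suffices to show that $H_j$ normalizes $H_i$. We may assume $\ell=2$. Then $H_j\cap H_k$ normalizes both $H_i\cap H_j$ and $H_i\cap H_k$, and hence normalizes $H_i$. So does $H_j=\la H_i\cap H_j,H_j\cap H_k\ra$.

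Finally, let $u$ lie only in the star and $v$ only in the top. Then $H_u\cap Y=D$, so $H_u\cap H_v=D\cap H_v<D$.
\end{proof}

For $\ell=2$, part (2) of the next lemma is essentially due to Bergman and Lenstra \cite{BL}. See also \cite{Isa}, and \cite{MP} for association schemes.

\begin{lem}\label{recognize}
Let $G$ be a $2$-closed overgroup.
\begin{enumerate}
\item If $m=2$, then $G=W(K,F)$.
\item Suppose that $d(i,j)=\ell$ is the same prime for all $i\ne j$, and that $\ell=2$ or the $H_i$ normalize one another. Then $|H|=\ell$, or $G=W(K,F)$ with $|K|=\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $H\trianglelefteq M$ and $M=H_jH$ for all $j\ne1$. Then $K\le F$, and $H$ is transitive on each coset of $K$ outside $F$. Hence $G=W(K,F)$. If $m=2$, then $H_1$ and $H_2$ normalize one another, so this proves (1).

In (2) the graph $\Sigma_\ell$ is complete, so by Lemma \ref{cliques} it is a single star or a single top. In the first case $H_1\cap H_2$ fixes every point, and $|H|=\ell$. In the second case $|M:H|=\ell$ and the first paragraph applies.
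\end{proof}

\section{Normal Cayley Digraphs}

This section concerns the following conjecture of Dobson \cite{Dob}, which is also Conjecture 3.2 of \cite{BDM}.

\begin{conj}\label{dobson}
Among the Cayley (di)graphs of $R$ whose automorphism group is larger than the minimum possible, almost all are normal.
\end{conj}

We first classify the overgroups whose rank is close to $\rho$, in two propositions. We then deduce the main theorem and the asymptotic formula, and finish with applications.

\begin{prop}\label{half}
There is an absolute constant $\eps>0$ with the following property. If $G$ is a $2$-closed overgroup of any group $R$, and $r(G)\ge\max\{1/2,\rho/n\}-\eps$, then either
\begin{enumerate}
\item $R$ is normal in $G$, of index $2$ or $3$; or
\item $G=W(K,F)$, where $|R:F|=2$, or $|K|=2$, or $|K|=|R:F|=3$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Sigma=\Sigma_2$, and let $t$ be the number of vertices $j\ne1$ that are not adjacent to $1$. By Lemma \ref{recognize} we may assume that $m\ge3$ and $t\ge1$. By (\ref{rank}),
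\begin{equation}\label{deficit}
r(G)=\frac12+\frac1m\Bigl(\frac12-\sum_j\Bigl(\frac12-\frac1{d(1,j)}\Bigr)\Bigr),
\end{equation}
where the sum is over these $t$ vertices. Each summand is at least $1/6$, so $t\le3+6\eps m$.

\medskip\noindent\emph{Step 1: $m$ and $|K|$ are bounded.}
We claim that $m\le6t+1$. This is clear if $\Sigma$ has no edge. Otherwise the star and top of an edge together contain at least $m-2t$ vertices. If neither contains the other, then by Lemma \ref{cliques} at most $t$ vertices lie only in the top. In any case one of the two has at least $m-3t$ vertices. This clique is not all of $\Sigma$, so it has a distinct translate under $R$, which meets it in at most one vertex. Hence $2(m-3t)-1\le m$, as claimed. For small $\eps$ it follows that $m\le19$ and $t\le3$.

If $t=1$, any two nonadjacent vertices have a common neighbour, so $d(i,j)\le4$ for all $i,j$. If $t\ge2$ and some $d(1,j)\ge7$, then (\ref{deficit}) gives $r(G)\le1/2-1/798$, which is impossible for small $\eps$. So all $d(i,j)\le6$, and $|H|\le6^{18}$. Thus $M$ is generated by a conjugation-invariant set of boundedly many elements of bounded order. By Dietzmann's lemma $|M|$ is bounded, and hence so is $|K|$.

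\medskip\noindent\emph{Step 2: two competing overgroups.}
\begin{itemize}
\item[(I)] If an involution $z\in R$ has at most $u$ conjugates in $R$, then $\rho/n\ge1/2+1/(2\max\{u,m\})$. If $z$ is not central, use conjugation by $z$. If it is central, use $W(\la z\ra,F\la z\ra)$, noting that $F\la z\ra\ne R$ because $m\ge3$.
\item[(II)] If $R$ has a subgroup $L$ of index $2$ and a normal subgroup $K'\ne1$ of odd order, then $\rho/n\ge r(W(K',L))=1/2+1/(2|K'|)$.
\end{itemize}
By Step 1, $r(G)$ has only finitely many possible values, and we will apply (I) and (II) only with $u$ and $|K'|$ bounded. We may therefore choose $\eps$ so small that $r(G)\ge1/2$, and that any strict inequality $\rho/n>r(G)$ obtained below contradicts the hypothesis.

We also note that if $\Sigma$ is connected, then $H$ is a $2$-group. Indeed, adjacent stabilizers contain the same elements of odd order.

\medskip\noindent\emph{Step 3: the case $r(G)=1/2$.}
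By (I), $|K|$ is odd. By (II), $R$ has no subgroup of index $2$.

Suppose that $\Sigma$ has an edge. It has at most two components since $t\le3$. Two components would give a subgroup of index $2$, so $\Sigma$ is connected. The $H_i$ are then Sylow $2$-subgroups of $M$, and $N_H(H_j)=H\cap H_j$. The $H$-orbit of a non-neighbour $j$ of $1$ therefore has length $d(1,j)\ge4>t$, a contradiction.

So $\Sigma$ has no edge. By (\ref{deficit}), either $m=3$ and $d(i,j)=4$ for all $i\ne j$, or $m=4$ and $d(i,j)=3$ for all $i\ne j$. (When $m=3$, the group $R$ is transitive on the unordered pairs of vertices.) If $m=3$, then $|H:N_H(H_2)|\le2$, so $H_2$ has even index in $H_2N_H(H_2)\le M$. This is impossible since $|K|$ is odd.

If $m=4$, the orbits of $M$ on $\Sigma$ have a common length dividing both $4$ and $|K|$. So the $H_i$ normalize one another, and Lemma \ref{recognize} applies with $\ell=3$. If $|H|=3$, then $R$ fixes all three of its cosets in $G$, as it has no subgroup of index $2$. This gives (1). Otherwise $G=W(K,F)$ with $|K|=3$. Now $R$ acts on $\Sigma$ as $A_4$ with $K$ in the kernel, so $K$ lies in a subgroup $L$ of index $3$. Then $r(W(K,L))=5/9>r(G)$, a contradiction.

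\medskip\noindent\emph{Step 4: the case $r(G)>1/2$ with $\Sigma$ connected.}
Every $d(i,j)$ is a power of $2$, so (\ref{deficit}) gives $t=1$ and $r(G)=1/2+1/(4m)$. The complement of $\Sigma$ is a perfect matching and $m\le7$, so $m=4$ or $6$. We claim that the products $H_iH_j$ over the edges $ij$ are groups, and that there are at most four of them.

If $m=6$, each edge has two common neighbours, and they are nonadjacent. By Lemma \ref{cliques} exactly one of them lies in the top. So the twelve edges are partitioned into four tops. If $m=4$, write $\Sigma$ as the cycle $1234$. The groups $H_1\cap H_2$ and $H_1\cap H_4$ are distinct since $d(2,4)=4$, so they generate $H_1$. Each of them fixes two adjacent vertices of $\Sigma$, and hence all four. So the $H_i$ normalize one another, and the claim follows.

Each of these products meets $R$ in a group of order $2$, and $R$ permutes the products. By (I) with $u=4$ we get $\rho/n\ge1/2+1/(2m)>r(G)$, a contradiction.

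\medskip\noindent\emph{Step 5: the case $r(G)>1/2$ with $\Sigma$ disconnected.}
Here $t\le2$, so $\Sigma$ consists of two disjoint edges or of three isolated vertices.

In the first case let the edges be $12$ and $34$. By (\ref{deficit}) we may assume that $d(1,3)=3$ and $d(1,4)\le5$, and we have $r(G)\le13/24$. The points with stabilizer $H_1$ or $H_2$ form a subgroup $L$ of index $2$. The groups $A=H_1\cap H_2$ and $B=H_3\cap H_4$ are the pointwise stabilizers of $L$ and of $R\setminus L$. As $d(1,2)$ and $d(1,3)$ are coprime, $|A:A\cap H_3|=3$. Since $L$ normalizes $A$, all orbits of $A$ outside $L$ have length $3$. The same then holds for $B$ on $L$. So the orbits of $AB\trianglelefteq G$ are the cosets $K'y$ of a subgroup $K'$ of order $3$.

For $y\notin L$, the group $AB$ is transitive on $K'\times K'y$, so $K'yK'\subseteq y^H$ by (\ref{pairs}). Since $|y^H|\le5$, the element $y$ normalizes $K'$. Hence $K'\trianglelefteq R$, and (II) gives $\rho/n\ge2/3$, a contradiction.

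In the second case $d(i,j)=3$ for all $i\ne j$, and $r(G)=5/9$. The index $|H:N_H(H_2)|$ divides $3$ and is at most $2$, so the $H_i$ normalize one another. By Lemma \ref{recognize} we are done unless $|H|=3$ and $R$ is not normal in $G$. In that event $R$ has a subgroup of index $2$. Also $M=H_1H_2H_3$ is elementary abelian, so $K\cong\Z_3$ or $\Z_3^2$. The three subgroups $R\cap H_iH_j$ of $K$ have order $3$ and are permuted transitively by $R$. If they coincide, they are normal in $R$. If not, the fourth subgroup of order $3$ in $K$ is normal in $R$. Again (II) gives $\rho/n\ge2/3$, a contradiction.
\end{proof}

If $|R|\,|\Aut(R)|$ is odd, then $\rho$ may be much smaller than $n/2$, and a different argument is needed. We use two classical results.
\begin{itemize}
\item A finite group with a nilpotent maximal subgroup of odd order is solvable (Thompson; see \cite[Theorem 10.3.2]{Gor}).
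\item Let $C$ be a proper subgroup of the multiplicative group of a finite field. Let $f$ be a permutation of the field with $f(0)=0$ and $(f(y)-f(x))/(y-x)\in C$ for all $x\ne y$. Then $f(x)=cx^\sigma$ for some $c\in C$ and some field automorphism $\sigma$ (McConnel \cite{McC}).
\end{itemize}

\begin{prop}\label{nilp}
Let $R$ be nilpotent with $|R|\,|\Aut(R)|$ odd, and let $p$ be the least prime divisor of $n$. Let $G$ be a $2$-closed overgroup with $r(G)\ge\rho/n-1/(10p^2)$. Then $R$ is normal of prime index in $G$, or $G=W(K,F)$ with $|K|=|R:F|=p$.
\end{prop}

\begin{proof}
The Sylow $p$-subgroup of $R$ is nonabelian, since otherwise inverting it would be an automorphism of order $2$. So a central subgroup of order $p$ lies in a subgroup of index $p$, and Lemma \ref{wreath} gives
$$\rho/n\ge r_0:=1-(1-1/p)^2.$$
Choose $G_0\le G$ in which $R$ is maximal, with corresponding $H_0$, $F_0$ and $m_0$. Then $r(G_0)\ge r(G)\ge r_0-1/(10p^2)$. By Thompson's theorem $G_0$ is solvable, so $|H_0|$ is a power of a prime $\ell$.

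\medskip\noindent\emph{Step 1: the group $G_0$.}
Suppose that $\ell\ge p$. We have $m_0\ge p$ and $r(G_0)\le1-(1-1/m_0)(1-1/\ell)$. If $m_0$ or $\ell$ exceeds $p$, it is at least $p+2$, and then $r(G_0)\le r_0-4/(5p^2)$. So $m_0=\ell=p$. A suborbit of length at least $p^2$ would give $r(G_0)\le r_0-2/(3p^2)$ by (\ref{rank}). Also the $p$-group $H_0$ fixes one of the $p$ cosets of $F_0$, and hence all of them.

Suppose that $\ell<p$ and that $R$ is not normal in $G_0$. Let $N$ be the core of $R$ in $G_0$. The solvable primitive group $G_0/N$ has a normal subgroup $V$ of order $|H_0|$ on which $R/N\ne1$ acts faithfully. Hence $|H_0|\ge p+1$. Since $\ell\nmid n$, we have $V=NH_0/N$. So $C_{H_0}(N)=O_\ell(NH_0)$ is normal in $G_0$, and is therefore trivial. An element $1\ne h\in H_0$ thus fixes at most $|C_N(h)|\le|N|/p$ points of each $N$-orbit. Counting orbits by fixed points gives
$$r(G_0)\le\frac1{|H_0|}+\Bigl(1-\frac1{|H_0|}\Bigr)\frac1p\le\frac2{p+1}\le r_0-\frac1{2p^2},$$
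a contradiction.

So every suborbit of $G_0$ has length $1$ or $\ell$, and one of the following holds:
\begin{itemize}
\item[(a)] $m_0=\ell=p$, and $H_0$ fixes every coset of $F_0$;
\item[(b)] $H_0=\la\alpha\ra$, where $\alpha\in\Aut(R)$ has odd prime order $\ell<p$.
\end{itemize}

\noindent\emph{Step 2: $G$ and $G_0$ have the same suborbits.}
Suppose that $X=\{x:x^H\ne x^{H_0}\}$ is nonempty, and let it consist of $u$ suborbits of $G_0$. Then $\rk(G)\le\rho-u/2$, so it is enough to prove that $u\ge n/(4p^2)$.

If $F<F_0$, then $F_0\setminus F\subseteq X$ and $u\ge|F_0|/2$. If $F=F_0$, then $X$ is a union of cosets $F_0y\ne F_0$, and in case (a) this gives $u\ge n/p^2$. In case (b), $\alpha$ fixes no such coset, because a fixed coset has size prime to $\ell$ and would contain a fixed point. Hence $u\ge|F_0|$. This settles case (a), and also case (b) when $m_0\le2p^2$.

Now let $m_0>2p^2$. Choose $x\in R$ and $h\in H$ with $x^h\notin x^{H_0}$. If neither $y$ nor $xy^{-1}$ lies in $X$, then by (\ref{pairs})
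$$x^h=\alpha^i(xy^{-1})\,\alpha^j(y)$$
for some $0\le i,j<\ell$, and necessarily $i\ne j$. For fixed $i\ne j$, the solutions $y$ lie in one coset of $F_0$. So $n-2|X|\le\ell^2n/m_0<n/2$, and $u\ge|X|/\ell>n/(4p)$.

\medskip\noindent\emph{Step 3: the group $G$.}
In case (a), $H$ fixes every coset of $F$, so the $H_i$ normalize one another. Lemma \ref{recognize} gives the result, since a subgroup whose index is the least prime divisor of $|G|$ is normal.

In case (b) we show that $H=\la\alpha\ra$. First, $H$ is faithful on every suborbit $Y$ of length $\ell$. Otherwise the kernel on $Y$, being normal in $H$, is transitive on some other suborbit $Y'$ of length $\ell$. Then $H$ is transitive on $Y\times Y'$, so $|Y'Y^{-1}|\le\ell$ by (\ref{pairs}). For distinct $y,y'\in Y$ we get $Y'y^{-1}y'=Y'$. So $y^{-1}y'$ has order $\ell$, contrary to $\ell\nmid n$.

Let $Q$ be minimal among the $\alpha$-invariant subgroups of $R$ on which $\alpha$ is nontrivial. It is a $q$-group for some prime $q\ge p$. By coprime action, $\alpha$ is nontrivial and irreducible on $E=Q/\Phi(Q)$. Identify $E$ with a field on which $\la\alpha\ra$ acts as multiplication by a group $C$ of order $\ell$. As $\ell$ and $q$ are odd, $C\ne E^*$.

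Both $Q$ and $\Phi(Q)$ are unions of suborbits, so by (\ref{pairs}) the group $H$ acts on $E$ by permutations satisfying McConnel's hypothesis. This action is faithful, because a suborbit in $Q\setminus\Phi(Q)$ maps injectively into $E$. Let $h\in H$ act as $x\mapsto cx^\sigma$. Then $x^\sigma/x\in C$ for all $x\ne0$, so the elements of $E^*$ fixed by $\sigma$ form a subgroup of index at most $\ell<q$. This forces $\sigma=1$, and so $h\in\la\alpha\ra$.
\end{proof}

To apply Proposition \ref{nilp} we need $p$ to be small compared with $n$. The following is presumably well known.

\begin{lem}\label{small}
If $p\ge5$ is prime, every nontrivial $p$-group $P$ of order at most $p^4$ has an automorphism of order $2$.
\end{lem}

\begin{proof}
If $P$ splits over a nontrivial abelian normal subgroup, invert that subgroup and fix a complement. So assume that it does not. The group $P$ is regular and has an abelian subgroup $A$ of index $p$. By assumption, $A$ contains the subgroup $\Omega=\{x:x^p=1\}$. If $|\Omega|\le p^2$, then $P$ is metacyclic \cite[Chapter III]{Hup}. But the nonabelian metacyclic groups of these orders are $\Z_{p^2}\rtimes\Z_p$, $\Z_{p^3}\rtimes\Z_p$ and $\Z_{p^2}\rtimes\Z_{p^2}$, and these split.

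So $A=\Omega\cong\Z_p^3$. Take $x\notin A$. If $x$ has more than one Jordan block on $A$, then $x^p$ lies in a proper direct summand of the module $A$, and $P$ splits over a complementary summand. Hence $A\cong\Z_p[T]/(T-1)^3$, with $x$ acting as $T$ and $x^p$ a multiple of $(T-1)^2$. Now $f(T)\mapsto-f(T^{-1})$, $x\mapsto x^{-1}$ defines the required automorphism.
\end{proof}

\begin{thrm}\label{main}
Let $R$ range over the finite groups such that $|R|\,|\Aut(R)|$ is even or $R$ is nilpotent. For almost every Cayley digraph $\Gamma$ of $R$ with $\Aut(\Gamma)\ne R$, one of the following holds:
\begin{enumerate}
\item $\Aut(\Gamma)=R\rtimes\la\alpha\ra$ for an automorphism $\alpha$ of $R$ of prime order;
\item $\Aut(\Gamma)=W(K,F)$, where $|R:F|=2$, or $|K|=2$, or $|K|=|R:F|=p$.
\end{enumerate}
Here $p=3$ if $|R|\,|\Aut(R)|$ is even, and $p$ is the least prime divisor of $n$ otherwise. If $|R|\,|\Aut(R)|$ is even and $k(R)=o(n)$, the same is true for Cayley graphs.
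\end{thrm}

\begin{proof}
Call a $2$-closed overgroup \emph{dominant} if its rank is at least $\rho-\Delta$. By Corollary \ref{window}, at least $2^{\rho-1}$ Cayley digraphs have $\Aut(\Gamma)\ne R$, and for all but $2^{\rho-\Delta/2}$ of them $\Aut(\Gamma)$ is dominant. So it suffices to show that for large $n$ every dominant group is as in (1) or (2).

If $|R|\,|\Aut(R)|$ is even, then $R$ has an automorphism $\alpha$ of order $2$ or a central involution $z$. The overgroup $R\rtimes\la\alpha\ra$ or $W(\la z\ra,\la z\ra)$ shows that $\rho>n/2$, and Proposition \ref{half} applies. Otherwise $R$ is nilpotent and all its nontrivial Sylow subgroups are nonabelian. By Lemma \ref{small}, $n\ge p^5$ for large $n$. Then $\Delta=o(n/p^2)$, and Proposition \ref{nilp} applies.

For graphs, Corollary \ref{window} gives at least $2^{\rho/2-1}$ graphs with $\Aut(\Gamma)\ne R$. At most $2^{(\rho-\eps n)/2+o(n)}$ of them have an automorphism group of rank less than $\rho-\eps n$. Proposition \ref{half} applies to the rest.
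\end{proof}

By (\ref{rank}) we always have $\rho\le3n/4$. So in each situation of Theorem \ref{main}, Corollary \ref{window} confirms that for large $n$ the minimum possible automorphism group is $R$ itself.

We now determine the share of each kind of digraph. Write $|\cP|$ for the number of cells of a partition $\cP$.

\begin{defin}
Let $a(R)=\sum2^{|\cP|}$, summed over the distinct orbit partitions $\cP$ of automorphisms of $R$ of prime order, omitting any partition of the form $\cP(K,F)$ with $(K,F)$ not dihedral. Let
$$b(R)=\sum2^{|F|+(n-|F|)/|K|},$$
summed over the basic pairs $(K,F)$ that are not dihedral.
\end{defin}

\begin{thrm}\label{formula}
Let $R$ range over the finite groups such that $|R|\,|\Aut(R)|$ is even or $R$ is nilpotent, and write $a=a(R)$, $b=b(R)$. Of the Cayley digraphs of $R$ that are not DRRs, $a/2+o(a+b)$ are normal and $b/2+o(a+b)$ are not. In particular, Conjecture \ref{dobson} holds for digraphs along a sequence of such groups if and only if $b=o(a)$.
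\end{thrm}

\begin{proof}
Let $\mathcal L$ be the set of partitions that occur in $a$ or $b$, so that $|\mathcal L|\le2^{O(\log^2n)}$. If a basic pair is dihedral, then $K$ has prime order and $\cP(K,F)$ occurs in $a$. A $2$-closed overgroup of rank $\rho$ is as in Theorem \ref{main}, with $(K,F)$ basic in case (2). Hence $2^\rho\le a+b$.

Call $(\cP,S)$ an \emph{incidence} if $\cP\in\mathcal L$ and the connection set $S$ is a union of cells of $\cP$. The partitions in $a$ account for exactly $a/2$ incidences, and those in $b$ for exactly $b/2$. Put $G=\Aut(\Gamma(R,S))$. The sets $S$ for which $G$ is a non-dominant overgroup, and the incidences involving them, number at most $|\mathcal L|\,2^{\rho-\Delta/2}=o(a+b)$.

Let $G$ be dominant. If $G=R\rtimes\la\alpha\ra$, then $G$ contains no other overgroup. So $S$ lies in exactly one incidence, and its partition occurs in $a$. If $G=W(K,F)$, then every overgroup inside $G$ has suborbit partition $\cP(K',F')$ for some $K'\le K$ and $F'\ge F$. When $|R:F|=2$, this follows from Lemma \ref{recognize}(1). When $|K|$ is prime, it holds because a subgroup of $H$ is trivial or transitive on each coset of $K$. So if $(K,F)$ is basic, then again $S$ lies in exactly one incidence. By Lemma \ref{wreath}, its partition occurs in $a$ if $\Gamma(R,S)$ is normal, and in $b$ if not.

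It remains to discard the dominant groups $W(K,F)$ with $(K,F)$ not basic. We must show that
\begin{equation}\label{error}
\sum2^{|\cP(K,F)|}=o(a+b),
\end{equation}
where the sum is over these pairs $(K,F)$ and over the basic pairs $(K',F')$ with $K'\le K$ and $F'\ge F$. In every term $|K|=2$ or $|R:F|=2$. We may thus assume that $n$ is even and has at least three prime factors, counted with multiplicity.

Let $z$ be a central involution, and let $F^*$ be a largest proper subgroup containing $z$. Every group of composite order $j$ has a proper subgroup of order at least $\sqrt j$ \cite{Lev}. Applying this to $R/\la z\ra$ gives $|F^*|\ge\sqrt n$. The basic pair $(\la z\ra,F^*)$ contributes $2^{n/2+|F^*|/2}$ to $a+b$, while a term of (\ref{error}) with $K=\la z\ra$ is at most $2^{n/2+|F^*|/4}$. As (\ref{error}) has $2^{O(\log^2n)}$ terms, those with $|K|=2$ sum to $o(a+b)$.

Next, $a+b\ge n2^{n/2}/5$ for large $n$. We have just seen this when $R$ has a central involution. Otherwise take an involution whose centralizer has order $c$. Its conjugates induce at least $n/c^2$ distinct automorphisms, each with $(n+c)/2$ orbits. All their partitions occur in $a$. Indeed, if an automorphism $\alpha$ of order $2$ has partition $\cP(K,F)$, then $|K|=2$ and $x^{-1}\alpha(x)$ takes $|R:F|$ distinct values in $K$, so the pair is dihedral. The bound now follows from $2^{c/2}/c^2\ge1/5$.

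Finally, consider the terms with $|R:F|=2$, so that $F'=F$ and $K'<K$. Fix $(K',F)$ and put $j=|R:K'|$. This pair contributes $2^{n/2+j/2}$ to $a+b$, and its terms in (\ref{error}) sum to at most $j^{\log j}2^{n/2+j/4}$. So the pairs with $j>\log n$ give $o(a+b)$ in total. For large $n$, at most one minimal normal subgroup $K'$ has $j\le\log n$, and there are then at most $j$ choices of $F$. These give at most $j^{1+\log j}n^{1/4}2^{n/2}=o(n2^{n/2})$. This proves (\ref{error}).
\end{proof}

\begin{cor}\label{simple}
Conjecture \ref{dobson} holds, for both graphs and digraphs, for nonabelian simple groups and for symmetric groups.
\end{cor}

\begin{proof}
In both families every nontrivial conjugacy class has size tending to infinity, so $k(R)=o(n)$ and Theorem \ref{main} applies. A simple group has no pairs $(K,F)$.

For $S_d$ with $d\ge5$, the only pair is $(A_d,A_d)$. Let $i$ be the number of solutions of $x^2=1$ in $S_d$. The group $W(A_d,A_d)$ preserves $2^{n/2}$ digraphs and at most $2^{n/4+i/2}$ graphs. Conjugation by a transposition fixes $c=2(d-2)!$ elements and inverts exactly $i$. So it preserves $2^{(n+c)/2-1}$ digraphs and $2^{(n+c+2i)/4-1}$ graphs. Hence case (2) of Theorem \ref{main} is negligible.
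\end{proof}

A central extension can reverse the answer.

\begin{cor}\label{sl}
As the prime $q$ tends to infinity, almost every Cayley digraph of $\SL_2(q)$ that is not a DRR is non-normal.
\end{cor}

\begin{proof}
The automorphism group is ${\rm PGL}_2(q)$, of order $n$, and a nontrivial automorphism fixes at most $2q$ elements. So $a\le n2^{n/2+q}$. The centre and a Borel subgroup form a basic pair that is not dihedral, so $b\ge2^{n/2+q(q-1)/2}$.
\end{proof}

The next result contains \cite[Theorem 3.6]{BDM}. It also removes from \cite[Theorem 3.4]{BDM} the restriction on the number of prime factors.

\begin{cor}\label{circ}
Let $\mathcal N$ consist of the multiples of $4$, together with the odd integers that are not divisible by $9$, or are divisible by $5$ but not $25$, or are divisible by $7$ but not $49$. Among the circulant digraphs of order $n$ that are not DRRs, the proportion that are non-normal is $o(1)$ for $n\in\mathcal N$, and at least $1/2-o(1)$ for $n\notin\mathcal N$.
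\end{cor}

\begin{proof}
If $4\mid n$, then $a\ge2^{3n/4}$ and $b\le2^{2n/3+o(n)}$. So assume that $4\nmid n$. The automorphisms of order $2$ correspond to the odd divisors $u>1$ of $n$ with $\gcd(u,n/u)=1$, and have $n/2+n/(2u)$ orbits. An automorphism of odd prime order has at most $7n/15$ orbits, unless its order and the index of its fixed subgroup are both $3$. In that case its partition is $\cP(K,F)$ with $|K|=|R:F|=3$, and is omitted from $a$. Thus
$$a=(1+o(1))\sum_u2^{n/2+n/(2u)}.$$

If $n$ is odd and $9\nmid n$, then $b\le2^{7n/15+o(n)}=o(a)$. If $n$ is odd and $9\mid n$, then $b=(1+o(1))2^{5n/9}$. This is $o(a)$ if $u=5$ or $u=7$ occurs. Otherwise every $u$ is at least $9$, and $a\le(1+o(1))b$.

Finally, let $n\equiv2\pmod4$, with least odd prime divisor $q$. The pairs with $(|K|,|R:F|)=(2,q)$ and $(q,2)$ give $b\ge2\cdot2^{n/2+n/(2q)}$. The numbers $n/(2u)$ are distinct integers not exceeding $n/(2q)$, so again $a\le(1+o(1))b$.
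\end{proof}

Conjecture \ref{dobson} can also be read as a statement about all groups of a given order at once. No hypothesis on the groups is then needed.

\begin{cor}\label{pool}
Let $n\not\equiv2\pmod4$, and take together the Cayley digraphs of one group from each isomorphism class of order $n$. Almost all of those that are not DRRs are normal.
\end{cor}

\begin{proof}
Let $\rho^*$ be the largest value of $\rho(R)$ with $|R|=n$. Then $\rho^*>n/2$. The group $\Z_3\times\Z_{n/3}$ shows that $\rho^*\ge2n/3$ if $3\mid n$, and $\Z_n$ shows that $\rho^*\ge3n/4$ if $4\mid n$. There are at most $2^{O(\log^3n)}$ groups of order $n$ \cite{Pyb}. So by Corollary \ref{window}, almost all of the digraphs in question have an automorphism group of rank at least $\rho^*-\Delta$, and Proposition \ref{half} applies to them. A group in case (2) of that proposition which does not normalize $R$ has rank at most $2n/3$. If $n$ is odd, such a group has rank $5n/9$ and requires $3\mid n$. In both cases the rank is too small.
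\end{proof}

\section{Non-normal Cayley Digraphs}

When Conjecture \ref{dobson} holds, Theorem \ref{formula} says only that the non-normal digraphs are few. In this section we count and describe them for a class that includes the nonabelian simple groups. They turn out to be generalized wreath products in a two-sided sense.

We need a theorem of Schlichting \cite{Sch} and of Bergman and Lenstra \cite{BL}. For each $d$ there is a $c$ with the following property: if $H\le G$ and $|H:H\cap H^g|\le d$ for all $g\in G$, then some $N\trianglelefteq G$ satisfies $|H:H\cap N|\le c$ and $|N:H\cap N|\le c$. Let $\mu=\mu(R)$ be the least index of a proper subgroup of $R$.

\begin{thrm}\label{nonnormal}
Let $R$ range over groups of even order with trivial centre and with $\mu\to\infty$. Then $R$ has $2^{n/4+o(n)}$ non-normal Cayley digraphs and $2^{n/8+o(n)}$ non-normal Cayley graphs. For almost all non-normal Cayley (di)graphs $\Gamma(R,S)$, there are a proper subgroup $L$ and an involution $z\in L$ such that $S\setminus L$ is a union of double cosets $\la z\ra y\la z\ra$ and $z(S\cap L)z=S\cap L$.
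\end{thrm}

\begin{proof}
Let $z$ be any involution, and let $S$ be a union of double cosets of $\la z\ra$ other than $\la z\ra$ itself. Every transposition $(x\ \ zx)$ is then an automorphism of $\Gamma(R,S)$, which is therefore non-normal for $n>4$. This gives the lower bounds.

Every nontrivial conjugacy class of $R$ has at least $\mu$ elements, so $k(R)=o(n)$. Let $G$ be an overgroup with $r(G)\ge1/5$ in which $R$ is not normal. By Corollary \ref{window}, it suffices to show that $r(G)\le1/4+o(1)$, and that for large $\mu$ every union of suborbits of $G$ has the stated form.

The inverse-closed set $X=\{y:|y^H|\le10\}$ contains $1$ and has at least $n/10$ elements. So it generates $R$ once $\mu>10$, and then $X^{30}=R$. By (\ref{pairs}) we have $(xy)^H\subseteq x^Hy^H$, so all suborbits have length at most $10^{30}$. Take $N$ and $c$ from the theorem quoted above. The orbits of $N$ have length at most $c$. Since $R$ acts nontrivially on its cosets in $G$, we have $|H|\ge\mu$, and so $|N|\to\infty$.

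Let $N(y)$ be the kernel of $N$ on the orbit $y^N$. It has index at most $c!$ in $N$, so it is nontrivial for large $\mu$. These kernels are permuted transitively by $R$, and they generate a normal subgroup $U$ of $G$. We claim that
$$N(1)N(y)=U\quad\text{for all but $o(n)$ elements $y$.}$$
Each $N(y)$ lies in at most $c'=2^{c!}$ subgroups of $N$. Call a subgroup of $N$ \emph{heavy} if it contains $N(y)$ for at least $2c'n/\mu$ elements $y$. There are at most $\mu/2$ heavy subgroups, and $R$ permutes them, so $R$ normalizes each one. Hence every heavy subgroup contains $U$. The subgroup $N(1)N(y)$ is one of the at most $c'$ subgroups containing $N(1)$, so it is heavy for all but $2c'^2n/\mu$ elements $y$. This proves the claim.

The orbits of $U$ are the cosets $Jy$ of a subgroup $J\le R$ with $2\le|J|\le c$. If $N(1)N(y)=U$, then $U$ is transitive on $J\times Jy$, and so $JyJ\subseteq y^H$. For nonidentity $u,v\in J$, at most $n/\mu$ elements $y$ satisfy $uy=yv$. Thus $|y^H|\ge|J|^2$ for all but $o(n)$ elements $y$, and
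$$r(G)\le1/|J|^2+o(1).$$It follows that $r(G)\le1/4+o(1)$, and that $J=\la z\ra$ has order $2$.

Every point stabilizer $U_y$ now has index $2$ in $U$. The set $L=\{y:U_y=U_1\}=N_R(U_1)$ is a subgroup containing $z$. It is proper because $U_1\ge N(1)\ne1$. If $y\notin L$, then $U$ is transitive on $J\times Jy$, so $JyJ\subseteq y^H$. If $y\in L$, an element of $U\setminus U_1$ maps $(1,y)$ to $(z,zy)$, so $zyz\in y^H$ by (\ref{pairs}).
\end{proof}

\end{document}
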